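\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sd}{\operatorname{sd}}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\bigskip\noindent\emph{#1}\medskip}

\title{Neighborly Triangulations of Manifolds: The Simply Connected Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
A simplicial complex is \emph{$k$-neighborly} if any $k$ of its vertices span a face. In 1970, Walkup~\cite{Walkup} proved that every closed connected $3$-manifold has a $2$-neighborly triangulation. He also showed that, above a threshold depending on the manifold, all $f$-vectors of simplicial $4$-polytopes occur among its triangulations. Sarkaria~\cite{Sarkaria} gave further constructions in dimensions $3$ and $4$, and Swartz~\cite{Swartz} obtained $2$-neighborly triangulations in all dimensions $d\geq 3$.

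At the next level, topology intervenes: a $3$-neighborly complex is simply connected. In dimension $4$ this condition is far from sufficient. A $3$-neighborly $4$-manifold with $n$ vertices satisfies $\binom{n-4}{3}=10(\chi-2)$, and already $S^2\times S^2$ has no such triangulation \cite{Kuehnel}, \cite{KuehnelLassmann}. In higher dimensions, individual examples were found by computer. K\"ohler and Lutz~\cite{KoehlerLutz} discovered a $3$-neighborly $SU(3)/SO(3)$ with $13$ vertices, and there are $3$-neighborly triangulations of $S^3\times S^2$ and $S^3\times S^3$~\cite{Lutz}. Whether connectivity is the only obstruction in general (cf.\ \cite{Kuehnel}, \cite{Sarkaria}, \cite{Swartz}) has, to our knowledge, not been settled in the literature. Dimension $5$ is the critical case. There, the $3$-neighborly manifolds are exactly those that attain Novik's Upper Bound Theorem~\cite{Novik}.

We prove that \emph{a closed connected PL manifold of dimension $d\geq 5$ has a $3$-neighborly triangulation if and only if it is simply connected} (Theorem~\ref{thm:main}). We then extend Walkup's result on $f$-vectors to dimension $5$: \emph{every simply connected closed $5$-manifold realizes all $f$-vectors of simplicial $6$-polytopes with sufficiently large $g_3$} (Theorem~\ref{thm:f}).

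Coning stacked balls that contain all vertices is Walkup's idea, and the way we add vertices without creating missing triangles is modeled on Shemer's sewing~\cite{Shemer}. Two further ingredients are needed. The first moves all edges of a triangulation into the star of one face of codimension $4$. The second joins a given vertex to all edges and then removes the triangles that this would duplicate.

\section{Moves and Stacked Balls}

All complexes are finite, and all balls, spheres, manifolds and triangulations are PL; see~\cite{Hudson} for the standard facts. We write $\sigma\tau$ for the union of two faces and $(v_1,\dots,v_r)$ for a path or a cycle. Thus $ab*W$ is the join of $W$ with an edge, while $\{a,b\}*W$ is its suspension. Stars are closed. A \emph{ridge} is a face of codimension one. For a full-dimensional subcomplex $W\subseteq K$, the complex $K-W$ is generated by the facets of $K$ that are not in $W$.

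A full-dimensional ball $W$ in a manifold may be exchanged for any ball with the same boundary, provided that no interior face of the new ball occurs in the rest of the manifold. This preserves the PL type, and only interior faces of $W$ can disappear. We name three special cases.
\begin{itemize}
\item \emph{Coning} $W$ replaces it by $w*\partial W$, where $w$ is a new vertex.
\item \emph{Pulling} a vertex $v\in\partial W$ over $W$ replaces $W$ by the cone from $v$ over the faces of $\partial W$ that do not contain $v$.
\item A \emph{flip} replaces $\alpha*\partial\beta*S$ by $\partial\alpha*\beta*S$, where $\beta$ is a non-face and $S$ is a sphere, possibly $\{\emptyset\}$.
\end{itemize}
We also \emph{contract} edges $xy$ that satisfy the link condition $\lk(x)\cap\lk(y)=\lk(xy)$. By Nevo~\cite{Nevo}, this preserves the PL type of a closed manifold. It also preserves balls if an interior vertex is contracted into a neighbor, as one sees by adding a cone over the boundary.

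A \emph{stacked ball} is grown from one facet by repeatedly attaching a facet with an additional vertex along a boundary ridge. Its interior faces are facets and ridges. A \emph{polygon} is a stacked $2$-ball.

A \emph{region} is a pure full-dimensional subcomplex of a manifold that is strongly connected and in which all links of positive dimension are strongly connected. Connected manifolds with boundary are regions. So is $S-A_1-\dots-A_r$ if $S$ is a sphere of dimension at least $3$ and the $A_i$ are full-dimensional balls that pairwise share only vertices. Indeed, this complex is connected by Alexander duality, and its links are spheres with disjoint balls removed.

\begin{lem}\label{lem:reach}
Let $R$ be a region of dimension $m\geq 2$, let $W\subseteq R$ be a stacked $m$-ball, and let $x\notin W$ be a vertex. After stellar subdivisions of facets and interior ridges not in $W$, we can grow $W$ to a stacked ball whose additional vertices are $x$ and all the new vertices. In this ball, $x$ lies in only one facet, and the other vertices of that facet are new.
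\end{lem}

\begin{pf}
We use induction and include the case $m=1$, where subdividing a vertex means renaming it. In that case we extend the path $W$ to $x$, rename the intermediate vertices, and subdivide the last edge.

Let $m\geq2$. Choose a path of distinct adjacent facets $t_1,\dots,t_l$ outside $W$ such that $t_1$ shares a ridge $r$ with $W$ and $x\in t_l$. Subdivide $t_1$ by $w_0$, and then the ridges $t_i\cap t_{i+1}$ by $w_i$ for $1\leq i<l$. With $w_l=x$ we obtain an edge path $(w_0,\dots,w_l)$. Add $w_0r$ to $W$. For $i=1,\dots,l$, apply the induction hypothesis to the sphere $\lk(w_{i-1})$, the simplex $\lk_W(w_{i-1})$, and the vertex $w_i$, and join everything with $w_{i-1}$. Only faces containing $w_{i-1}$ are subdivided, so the rest of the edge path survives.
\end{pf}

\begin{lem}\label{lem:span}
Let $R$ be a region of dimension $m\geq2$, and let $g_1,\dots,g_s$ be pairwise disjoint faces, each a vertex or a boundary ridge. After stellar subdivisions of facets and interior ridges, $R$ contains a stacked $m$-ball that contains all new vertices and whose faces on old vertices are exactly the subsets of the $g_i$.
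\end{lem}

\begin{pf}
With $m+1$ facet subdivisions we create a facet $W$ on the $m+1$ new vertices. We add the faces $g_i$ in turn, one vertex at a time. Suppose that $\alpha\subsetneq g_i$ has been added and that $x\in g_i\setminus\alpha$. Apply Lemma~\ref{lem:reach}, or its one-dimensional case, to $\lk_R(\alpha)$, $\lk_W(\alpha)$ and $x$, and join with $\alpha$. For $\alpha\neq\emptyset$ the link $\lk_W(\alpha)$ is a simplex on new vertices. Hence the only faces on old vertices that are added to $W$ are subsets of $\alpha x$.
\end{pf}

For the rest of this section, $L$ is a $3$-sphere. To \emph{sew} a vertex along $W$ means to cone a stacked ball $W\subseteq L$ that contains all vertices of $L$. No edge is lost, and the new vertex is adjacent to all others.

A \emph{pivot} is a vertex $p$ that is adjacent to all others and whose link has a Hamiltonian cycle. Such a cycle divides $\lk(p)$ into two spanning polygons. Let $D$ be one of them, and sew $w$ along $p*D$. Then
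\[
\lk(w)=D\cup p*\partial D,\qquad \lk(pw)=\partial D .
\]
So $w$ is again a pivot, and its star lies in the space formerly occupied by $\st(p)$.

Suppose that $k,h,r_1,\dots,r_j,h'$ are distinct consecutive vertices of $\partial D$, where $j\geq0$, and that $hh'$ is an edge of $D$. Delete $r_1,\dots,r_j$ from $D$ and add the fan $p*(k,h,r_1,\dots,r_j)$. The result is a spanning polygon of $\lk(w)$ with boundary
\[
(\dots,k,p,r_j,\dots,r_1,h,h',\dots).
\]
We call the passage to $w$ and this polygon \emph{cutting along $hh'$ at $h$}.

\begin{lem}\label{lem:absorb}
Let $p$ be a pivot, let $Y\subseteq L$ be a stacked $3$-ball with $p\notin Y$, and let $\tau=xhh'$ be a common triangle of $\partial Y$ and $\lk(p)$. Let $\Gamma$ be a Hamiltonian cycle of $\partial Y$ through $hh'$. After some sewings inside $\st(p)$, we can sew a new pivot along the union of $Y$ and a ball inside the former $\st(p)$. Its link has a Hamiltonian cycle containing the path $\Gamma-hh'$.
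\end{lem}

\begin{pf}
Let $X$ be the set of vertices of $Y$ outside $\tau$. Start with a spanning polygon of $\lk(p)$ that contains $\tau$. Always keeping $\tau$, cut along $xh$ at $x$, then along $h'h$ at $h'$, and then along $h'x$ at $h'$. The polygon now consists of $\tau$ and a fan $q*(h,r_1,\dots,r_j)$ with $q,r_1\notin X$.

Suppose that the vertices from $X$ do not form a final segment of $(r_1,\dots,r_j)$. Let $r_i$ end their first run, and cut along $qr_i$ at $q$. They now form a final segment in what is left of the fan. The new fan $q'*(h,q,r_j,\dots,r_{i+1})$ contains fewer of them, and we repeat the procedure with it.

In the end, every vertex of $X$ belongs to a single fan, and in each fan these vertices form a final segment. Deleting them leaves a polygon $D$ in the link of the current pivot $p'$. It omits exactly $X$, and $\tau$ is its only triangle at $x$. Sew along the stacked ball $Y\cup p'*D$. For the Hamiltonian cycle, replace the edge $hh'$ of $\Gamma$ by the path in $\partial D$ from $h$ to $h'$ that avoids $x$, and insert $p'$ into this path.
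\end{pf}

If $Y$ is a single tetrahedron, we say that the pivot \emph{absorbs} it. The other three triangles of $Y$ then lie in the link of the new pivot. Hence the pivot can be moved along any path of adjacent tetrahedra leading away from its star, with no change outside the star and the path.

\section{The Construction}

Let $M$ be a closed simply connected manifold of dimension $d\geq5$. The construction has four steps. Steps~1 and~2 produce a triangulation of $M$ in which all edges lie in the star of one face whose link is a $3$-sphere. Steps~3 and~4 take place inside this star and supply the missing edges and triangles. Simple connectivity is used only in Step~1.

\step{Step 1 (The First Triangulation): Triangulate $M$ so that the star of one vertex contains all edges.}

By Wall~\cite{Wall}, a compact connected $d$-manifold $X$ for which $(X,\partial X)$ is $r$-connected, $r\leq d-4$, can be built on $\partial X$ without handles of index at most $r$. Apply this with $r=1$ to the complement of a ball in $M$, and dualize. It follows that this complement is a regular neighborhood of a polyhedron $Z$ of dimension at most $d-2$.

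Triangulate $M$ with $Z$ as a subcomplex, and let $N$ be the second derived neighborhood of $Z$. Then $N$ is the union of the balls $D_\sigma=N\cap\sigma^*$, where $\sigma$ runs through the non-empty faces of $Z$ and $\sigma^*$ is the dual cell. We have $\dim D_\sigma=d-\dim\sigma\geq2$ and $\partial D_\sigma=A_\sigma\cup E_\sigma$, where
\[
A_\sigma=\bigcup_{\sigma\subsetneq\tau\in Z}D_\tau,\qquad E_\sigma=D_\sigma\cap\partial N .
\]
Here $A_\sigma$ is a regular neighborhood of a polyhedron of codimension at least $2$ in the sphere $\partial D_\sigma$. Therefore $E_\sigma$ is a connected manifold with $\partial E_\sigma=\partial A_\sigma$.

By induction on the dimension, we triangulate each $D_\sigma$ afresh so that all its vertices and edges lie in $E_\sigma$. If $\dim D_\sigma=2$, then $A_\sigma$ is empty and we take a single triangle. Otherwise $A_\sigma$ is already triangulated, with all vertices and edges in $\partial A_\sigma$. Extend this triangulation over $E_\sigma$ so that $\partial E_\sigma$ is an induced subcomplex of $E_\sigma$. Apply Lemma~\ref{lem:span} to $E_\sigma$ and all its vertices, and cone the resulting ball by $v$. Then $v$ is adjacent in $E_\sigma$ to all other vertices of $\partial D_\sigma$, so pulling $v$ over $D_\sigma$ creates no edge.

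Each face of $D_\sigma$ outside $A_\sigma$ has a vertex in the interior of $E_\sigma$. Hence the pieces form a simplicial complex. It triangulates $N$ with all edges on $\partial N$, and adding a cone over $\partial N$ gives the required triangulation of $M$.

\step{Step 2 (Collecting the Edges): Move all edges into the star of a face whose link is a $3$-sphere.}

We first describe the basic operation. Let $B$ be a ball of dimension $m+1\geq5$ with adjacent interior vertices $a,b$ such that $\st(b)$ contains all edges of $B$. Put $S=\lk(b)$ and $L=\lk(ab)$. A vertex or an edge of $S$ is \emph{exposed} if it lies in $a*L$, and \emph{hidden} otherwise.

\begin{lem}\label{lem:transfer}
Let $y\in L$ be an interior vertex of $B$, and let $H$ be a set of hidden neighbors of $y$. Assume the following.
\begin{itemize}
\item[\rm(1)] If an edge $yx$ is hidden, then $x$ is hidden.
\item[\rm(2)] The union $N$ of the stars in $\lk_S(y)$ of the vertices of $H$ is a disjoint union of balls, all of whose interior vertices and edges meet $H$.
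\end{itemize}
Then the interior of $B$ can be retriangulated, with a new vertex $a'$ in the role of $a$, so that no edge is lost and all edges lie in $\st(b)$. The edges of $\st_S(y)$ that avoid $H$ become exposed, all new edges are exposed, and all other edges keep their status. The facets of $S$ at edges that remain hidden are unchanged. Every new face contains an interior vertex of $B$.
\end{lem}

\begin{pf}
Put $R=L-\st_L(y)$, and let $O$ be the ball formed by the faces of $\lk_S(y)$ that avoid $a$. Thus $\partial O=\partial R$. We keep the names $L$ and $R$ while these complexes are modified. To cone a ball $W\subseteq L$ without interior vertices or edges, we cone $ab*W$ in $B$. This keeps all exposed edges exposed and creates only exposed edges.

\smallskip
(a) \emph{Clearing $R$.} Subdivide all faces of $R$ of dimension at least $2$ that are not in $\partial R$, in order of decreasing dimension. Call an edge $e$ of $R$ \emph{bad} if $e\notin\partial R$ and $ye\in B$. Bad edges have old vertices, and no facet of $R$ now contains two of them.

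For each bad edge $e$, subdivide facets at $e$ until there is a facet $ef$ in which $f$ consists of vertices just created. Then cone the ball $e*(\lk_L(e)-f)$, which has no interior vertices or edges, by a vertex $w$. Now $\lk_L(e)=\partial\rho_e$ for the non-face $\rho_e=wf$, which has $m-1\geq3$ vertices. Flip $abe*\partial\rho_e$ to $\partial(abe)*\rho_e$.

The edge $e$ has left $L$, but it remains in the facet $e\rho_e$ of $S$. Its star in $L$ has become the ball $A_e=\partial e*\rho_e$. The balls $A_e$ meet each other, $\st_L(y)$, and $O$ only in vertices.

\smallskip
(b) \emph{Passing from $a$ to $y$.} By Lemma~\ref{lem:span}, we obtain a stacked ball $W\subseteq R-\bigcup A_e$ that contains all vertices of $R$. Cone $ab*(L-W)$ by $\hat y$. This deletes the triangle $aby$, and $\lk(y\hat y)=\{a,b\}*\partial R$.

Let $\sigma\in\lk(y)\cap\lk(\hat y)$. Then $ab\not\subseteq\sigma$, and $\sigma\setminus ab$ is a face of $R$. By (1), and since the vertices created in $R$ are not adjacent to $y$, the vertices of this face lie in $\partial R$. If the face itself were not in $\partial R$, it would be a bad edge, and these have left $R$. So the link condition holds, and we contract $\hat y$ into $y$. The link of $by$ is now
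\[
L^*=O\cup(R-W)\cup a*\partial W .
\]
The ball $y*L^*$ contains all edges of the former $\st_S(y)$, all new edges of $S$, and all formerly exposed edges except the bad edges outside $O$.

\smallskip
(c) \emph{Passing from $y$ to $a'$.} Apply Lemma~\ref{lem:span} to the region $L^*-N-\bigcup A_e$, with one boundary ridge of each component of $N$ and with all vertices outside $N$. The subdivisions are realized in $B$ by joining with $by$. The resulting stacked ball, together with $N$, is a ball $W'$ that contains all vertices of $L^*$. By (2), its interior vertices and edges are those that meet $H$.

Cone $by*(L^*-W')$ by $a'$. Then $\lk(a'b)=(L^*-W')\cup y*\partial W'$. So the edges of $y*L^*$ that are exposed with respect to $a'$ are exactly those avoiding $H$.

\smallskip
(d) \emph{Recovering the bad edges.} If $e$ is bad and not in $O$, then $a'e$ is a non-face and $\lk(b\rho_e)=\partial(a'e)$. The corresponding flip replaces $A_e$ by $e*\partial\rho_e$ in $\lk(a'b)$, which exposes $e$.

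\smallskip
None of these moves removes an edge from $S$. All edges of the facets of $S$ that were deleted or created are exposed at the end. Every new face contains $y$ or a new vertex. This proves the remaining assertions.
\end{pf}

To meet condition (1), we need a suitable order on the vertices. Call a sequence of vertices $y_1,\dots,y_r$ of a complex $D$ a \emph{sweep} if the complexes $E_i=\st(y_1)\cup\dots\cup\st(y_i)$ satisfy $E_r=D$ and, for $i>1$,
\[
\beta\in E_{i-1}\cap\lk(y_i)\quad\Longrightarrow\quad y_i\beta\in E_{i-1}.
\]
The case $\beta=\emptyset$ says that $y_i\in E_{i-1}$.

\begin{lem}\label{lem:sweep}
Every iterated stellar subdivision of a simplex has a sweep.
\end{lem}

\begin{pf}
A simplex is swept by one vertex. Given a sweep, subdivide a face $\tau$ of positive dimension by $w$. If the sweep meets $\tau$, insert $w$ directly after its first vertex $y\in\tau$. Otherwise leave it unchanged. The union of the stars preceding an old term $y_i$ is then the subdivision of $E_{i-1}$. The carrier of $y_i\beta$ is the union of $y_i$ and the carrier of $\beta$, so the condition at $y_i$ persists.

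It remains to check the condition at $w$. Let $E$ be the union of the stars preceding $y$, and let $\beta\in\lk(w)$ lie in $E$ or in the new star of $y$. If $\tau\not\subseteq y\beta$, then $w\beta$ lies in the new star of $y$. Otherwise $\beta$ is not in that star, so $\beta\in E$. Then the carrier $\tau\beta=y\beta$ of $w\beta$ lies in $E$.
\end{pf}

\begin{prop}\label{prop:ball}
Every sphere $\Sigma$ of dimension $m\geq4$ is the boundary, and an induced subcomplex, of a ball $B$ that has adjacent interior vertices $a,b$ for which $\st(ab)$ contains all edges of $B$.
\end{prop}

\begin{pf}
Let $V$ be the vertex set of $\Sigma$. In the cone $b*\Sigma$, subdivide the faces $b\sigma$, $\sigma\neq\emptyset$, in order of decreasing dimension. The result is
\[
b*\sd\Sigma\ \cup\ \bigcup_{\sigma\neq\emptyset}\sigma*\sigma^*,
\]
where $\sd\Sigma$ is a barycentric subdivision on new vertices and $\sigma^*\subseteq\sd\Sigma$ is the dual cell. Any subdivision of $\sd\Sigma$ extends to this ball by taking joins.

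Fix $q\in V$. Every subdivision of a simplex is refined by an iterated stellar subdivision \cite[Ch.~I]{Hudson}. We may therefore subdivide the ball $\sd\Sigma-q^*$ into a complex $D$ that is isomorphic to an iterated stellar subdivision of a simplex. Throughout, $q^*$ is triangulated as a cone over $\partial D$. After further stellar subdivisions, for each edge $pp'$ of $\Sigma$ the cell $(pp')^*$ contains a ridge $g_{pp'}$ of $D$ disjoint from the boundary of that cell. We call these ridges \emph{gates}. They are pairwise disjoint.

For $p\neq q$, apply Lemma~\ref{lem:span} to $p^*$, its gates, and all its other vertices. This gives a stacked ball $W_p\subseteq p^*$ that contains all vertices of $p^*$ and meets $\partial p^*$ only in vertices and gates. Put $W_q=q^*$. For every $p\in V$, replace $\{p,b\}*W_p$ by $pb*\partial W_p$. Each gate $g_{pp'}$ then has link $\partial(pp'b)$, and we flip it.

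Now all edges lie in $\st(b)$. The sphere $S_0=\lk(b)$ has the vertices of $D$ and of $V$, and its faces of dimension at most $2$ that avoid $V$ are those of $D$.

Condition (2) of Lemma~\ref{lem:transfer} holds in $S_0$ for every vertex $y\in D$ and every set $H\subseteq V$ of its neighbors. To see this, note that an edge common to two of the balls $W_p$ lies in a gate. If $y$ is in no gate, the stars in question are therefore disjoint. If $y\in g_{pp'}$, then $p$ and $p'$ are its only neighbors in $V$. The union of their stars in $\lk_{S_0}(y)$ arises from two cones that meet in the ridge $g_{pp'}\setminus y$ by flipping this ridge. It is a ball whose interior faces contain $p$ or $p'$.

Let $y_1,\dots,y_r$ be a sweep of $D$. Since $\lk_{S_0}(y_1)$ is not a disjoint union of balls, some facet $t$ of $S_0$ contains $y_1$ and avoids $V$. Subdivide $bt$ by a new vertex $a$. We now apply Lemma~\ref{lem:transfer} repeatedly. Facets at hidden edges never change, so its hypotheses and its effect can be read off in $S_0$.

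First apply it to $y_1,\dots,y_r$ in turn, with $H$ the set of all neighbors in $V$. After the $i$-th application, the exposed edges of $S_0$ are those of $E_i$. Hence the definition of a sweep gives $y_{i+1}\in L$ and condition (1). At the end, precisely the edges that meet $V$ are hidden.

Next, order $V$ and treat each $p\in V$ as follows. List the vertices of $\partial W_p$ so that each one after the first is adjacent in $\partial W_p$ to an earlier one. Apply Lemma~\ref{lem:transfer} to these vertices $y$ in turn, with $H$ the set of neighbors of $y$ in $V$ that come after $p$. For the first $y$, the vertex $p$ is still hidden. For each later $y$, the edge $yp$ has already been exposed by an earlier neighbor of $y$. So (1) holds. This exposes all edges from $p$ to $D$ and, at the gates, all edges from $p$ to earlier vertices of $V$. When $V$ is exhausted, no hidden edge remains.
\end{pf}

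Suppose that all edges of $M$ lie in $\st(\sigma)=\sigma*\Sigma$, where $\dim\Sigma\geq4$. Take $B$ from Proposition~\ref{prop:ball} and replace $\sigma*\Sigma$ by $\partial\sigma*B$. Then replace the star $b*\partial\sigma*\lk_B(b)$ of $b$ by $\sigma*\lk_B(b)$. (If $\sigma$ is a vertex, then $\partial\sigma=\{\emptyset\}$ and the second move renames $b$.) All edges now lie in the star of the larger face $\sigma a$. Starting from Step~1 and repeating this $d-4$ times, we reach a face whose link is a $3$-sphere.

\step{Step 3 (The Missing Edges): Make the $3$-sphere $2$-neighborly.}

In Steps~3 and~4, $K$ is an arbitrary simplicial complex with a \emph{hub}, by which we mean an edge $ab$ whose link $L$ is a $3$-sphere and whose star contains all vertices and edges of $K$. We only retriangulate the $5$-ball $ab*L$, keeping its boundary. An edge of $L$ is \emph{Hamiltonian} if its link passes through all other vertices of $L$.

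As before, we cone a stacked ball $W\subseteq L$ by coning $ab*W$. A flip of a triangle $\tau$ of $L$ to a missing edge is realized by the flip of $ab\tau$. Both moves keep $ab$ a hub.

Apply Lemma~\ref{lem:span} to $L$ and all its vertices, and sew a vertex $p$. Apply it again to the $2$-sphere $\lk(p)$, subdividing the corresponding triangles and tetrahedra at $p$. This yields a spanning polygon in $\lk(p)$, so $p$ is a pivot.

We now add the missing edges, essentially as in~\cite{Walkup}. Let $x,x'$ be non-adjacent. After one sewing, the link of the pivot contains a spanning fan $p*(\dots,x,h,\dots,x')$. Cutting along $hp$ at $h$ gives a polygon $D$ with boundary $(\dots,x,w,x',\dots)$ in the link of a pivot $w'$. Sew $w''$ along $w'*D$, and flip the triangle $ww'w''$ to the edge $xx'$. The vertex $w''$ is still a pivot, since $w'$ can be inserted into an edge of $\partial D$ away from $w$. The number of missing edges has dropped by one.

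When no edge is missing, one more sewing along a ball $p*D$ creates a Hamiltonian edge.

\step{Step 4 (The Missing Triangles): Join one vertex after another to all edges.}

\begin{lem}\label{lem:round}
Let $ab$ be a hub of $K$ whose link $L$ is $2$-neighborly and has a Hamiltonian edge $\varepsilon$. Let $y$ be a vertex of $L$ outside $\varepsilon$. Then $ab*L$ can be retriangulated so that no triangle of $K$ is lost and every triple containing $y$, $a$, or a new vertex is a face. The resulting simplicial complex has a hub on two new vertices whose link is $2$-neighborly and has $ay$ as a Hamiltonian edge.
\end{lem}

\begin{pf}
Put $R=L-\st_L(y)$ and $L_0=R\cup b*\partial R$. Thus $L_0$ is $L$ with $y$ renamed to $b$, and $\partial R$ contains all vertices of $R$. Call an edge $e$ of $R$ \emph{bad} if $e\notin\partial R$ and $ye\in K$. We shall create a vertex $\hat y$ that is joined to all edges avoiding $y$, remove the triangles $\hat ye$ for bad $e$, and identify $\hat y$ with $y$. The vertices of $K$ are called \emph{old}.

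\smallskip
(a) \emph{A sequence of sewings.} We first work in the $3$-sphere $L_0$ alone. Let $W_1$ be the join of $\varepsilon$ with the path obtained from its link by deleting an edge at $b$. Then $b$ lies in a single tetrahedron $b\tau_0$ of $W_1$. Sew $z$ along $W_1$. This vertex is a pivot.

We \emph{freeze} the ball $F=b*(\partial R-\tau_0)$, and later some further balls. No frozen tetrahedron will be used in a sewing. The frozen balls will pairwise share only vertices, so the remaining tetrahedra form a region through which the pivot can be moved.

For every triangle of $R$ that is not in $\partial R$ and is still present, move the pivot to it and absorb the tetrahedron behind it. The triangle disappears. From now on,
\begin{equation}\label{eq:old}
\text{every face on old vertices lies in $F$ or is an edge of $R$ not in $\partial R$.}
\end{equation}

Next we treat the bad edges $e=xx'$ one at a time. No frozen tetrahedron contains $e$. If $p$ is the pivot, sew $p'$ along a ball $p*D$. Then sew along $p'p*(\partial D-e')$, where $e'=e$ if $e\in\partial D$, and $e'$ is any edge of $\partial D$ otherwise. The pivot is now outside $\st(e)$. Move it toward $\st(e)$ until its link contains a triangle of $\partial\st(e)$, say $xhh'$.

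Choose an edge $gg'\neq hh'$ of $\lk(e)$ and put $Y=\st(e)-egg'$. Let $\Gamma$ be the union of the paths $\lk(e)-gg'$ and $(g',x,x',g)$. Lemma~\ref{lem:absorb} gives a pivot $u$ with $\lk(e)=(u,g,g')$ and a Hamiltonian cycle
\[
C=(x,x',g,r_1,\dots,r_j,g')
\]
in $\lk(u)$. We perform four more sewings.
\begin{itemize}
\item Sew $v$ along $u*D$, where $D$ is the side of $C$ that contains the triangle $eg'$. Then $\lk(uv)=C$ and $\lk(e)=(u,g,g',v)$.
\item Sew $w$ along $uv*(C-e)$. This ball does not contain $e$. Afterwards $\lk(uv)=\partial(we)$.
\item Sew $c$ along the stacked ball
\[
e*(u,g,g',v)\ \cup\ wu*(x',g,r_1,\dots,r_j),
\]
where both sequences are read as paths. This ball does not contain $uv$. Afterwards $\lk(e)=\partial\rho$ with $\rho=uvc$. Freeze $\st(e)=e*\partial\rho$.
\item The Hamiltonian cycle $(x,v,g',x',w,r_j,\dots,r_1,g,u)$ of $\lk(c)$ does not use $e$. Sew $s$ along $c*D$, where $D$ is the side that does not contain $e$.
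\end{itemize}
Now $s$ is a pivot with no frozen tetrahedron in its star. Apart from $x$ and $x'$, the new frozen ball has only vertices created for this edge $e$, so it shares no edge with another frozen ball.

After all bad edges have been treated, we sew twice more, each time along the cone from the current pivot over a spanning polygon. The last two vertices then form a Hamiltonian edge. We name them $a$ and $\hat y$, in this order. We name the earlier new vertices $p_m=z,p_{m-1},\dots,p_3$, in order of creation.

\smallskip
(b) \emph{Realizing the sewings in dimension five.} In $K$, cone $ab*R$ by $p_m$, and subdivide the edge $ap_m$ into the path
\[
P_0=(a,\hat y,p_1,p_2,\dots,p_m).
\]
No triangle of $K$ is lost, and $ab*L$ has become
\[
aby*\partial R\ \cup\ bp_m*R\ \cup\ P_0*L_0 .
\]

Suppose that the last part has been reduced to $P*L'$, where $P$ is a subpath of $P_0$ with no other edges between its vertices and $L'$ is a sphere from (a). By our choice of names, the next vertex $p$ to be sewn is an end of $P$. Let $W\subseteq L'$ be its ball, let $q$ be the other end of $P$, and let $P'$ be $P$ without $p$. Pull $p$ over $P*W$. This replaces $P*W$ by
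\[
pq*W\ \cup\ p*P'*\partial W .
\]
The move is allowed because every new face contains $p$ and a vertex of $P$ that was not adjacent to $p$. The deleted faces have at least four vertices. The complex now contains $P'*L''$, where $L''$ is $L'$ with $p$ sewn along $W$, and the remaining pulls take place inside $P'*L''$.

We end with the path $(p_1,p_2)$ joined with the last sphere of (a). All spheres of (a) are $2$-neighborly. A triple that avoids $y$ and meets $P_0$ either contains $p_1p_2$, or at some stage has exactly one vertex on the path and two in the sphere. Hence every such triple is a face. For each frozen tetrahedron $t$, the facets $a\hat yt$ and $\hat yp_1t$ are still present.

\smallskip
(c) \emph{Removing the triangles $\hat ye$.} Let $e$ be bad, with $u,v,w,c,s$ and $\rho=uvc$ as in (a). The vertices $s,c,w$ are consecutive in $P_0$. After $w$ has been pulled, the facets that contain $\rho$ are
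\[
cw*uve\qquad\text{and those of}\qquad sc*uv*\partial(we).
\]
The ball along which $c$ is sewn does not contain $uv$. So these facets survive, and no further facet at $\rho$ is created. Thus $\lk(\rho)=\partial(swe)$ at the end of (b).

The tetrahedron $swe$ is a non-face. Indeed, $s$ and $w$ become adjacent only when $w$ enters the sphere, and $we$ is a triangle of none of the spheres of (a). We can therefore flip $\rho*\partial(swe)$ to $\partial\rho*swe$, which makes $\rho$ a non-face.

Since $e*\partial\rho$ was frozen, $\lk(\hat ye)=\partial\rho*\{a,p_1\}$. We now flip
\[
\hat ye*\partial\rho*\{a,p_1\}\quad\text{to}\quad\partial(\hat ye)*\rho*\{a,p_1\}.
\]
This restores $\rho$. The only triangle lost in the two flips together is $\hat ye$. The facets involved use only $a,\hat y,p_1$, the ends of $e$, and the five vertices $u,v,w,c,s$ belonging to $e$. Hence the flips for different bad edges do not interfere.

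\smallskip
(d) \emph{Identifying $\hat y$ with $y$.} The vertex $y$ has only old neighbors. If $\sigma\in\lk(\hat y)$ has only old vertices, then $\sigma\setminus a$ is one of the faces described in \eqref{eq:old}, and by (c) it is not a bad edge. Consequently
\[
\lk(y)\cap\lk(\hat y)=a*F,
\]
where the links are taken in the whole complex. Replace $\{y,\hat y\}*a*F$ by $y\hat y*\partial(a*F)$. The edge $y\hat y$ now satisfies the link condition, and we contract $\hat y$ into $y$. The only triangles lost are the interior triangles of $a*F$, namely the triangles $abr$ for the vertices $r$ of $R$ outside $\tau_0$.

To restore them, put $W^-=W_1-b\tau_0\subseteq R$. The facets of $az*W_1$ and $bz*W^-$ have not been touched since $z$ was pulled. They form the ball $z*(\{a,b\}*W^-\cup ab\tau_0)$. Pulling $a$ over it gives
\[
ab*\bigl(W^-\cup z*(\partial W^--\tau_0)\bigr).
\]
Every interior face of this ball contains one of the missing triangles $abr$, so the move is allowed. All these triangles are created, and no triangle is deleted.

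The edge $p_1p_2$ is the new hub. Its link is the last sphere of (a), with $\hat y$ renamed to $y$.
\end{pf}

Apply Lemma~\ref{lem:round} once, to any admissible $y$. Afterwards no missing triangle meets the hub or the Hamiltonian edge. As long as a triangle is missing, we can thus apply the lemma to one of its vertices, and each application lowers the number of missing triangles. Steps~3 and~4 together prove the following.

\begin{prop}\label{prop:complete}
Let $K$ be a simplicial complex with a hub $ab$. Then $\st(ab)$ can be exchanged for a $5$-ball with the same boundary so that the result is a $3$-neighborly simplicial complex. This complex has a hub $a'b'$ on two new vertices whose link has a Hamiltonian edge.
\end{prop}

\section{Neighborliness Results}

\begin{thm}\label{thm:main}
For a closed connected PL manifold $M$ of dimension $d\geq5$, the following are equivalent.
\begin{itemize}
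\item[\rm(i)] $M$ is simply connected.
\item[\rm(ii)] $M$ has a $3$-neighborly combinatorial triangulation.
\item[\rm(iii)] $M$ has a $3$-neighborly combinatorial triangulation with $n$ vertices for every sufficiently large $n$.
\end{itemize}
\end{thm}

\begin{pf}
Clearly (iii) implies (ii). Moreover, (ii) implies (i), since the $2$-skeleton of a simplex is simply connected.

Assume (i). By Steps~1 and~2, all edges of some triangulation lie in the star $\sigma a*L$ of a face $\sigma a$, where $L$ is a $3$-sphere and $\sigma$ has $d-4$ vertices. Subdivide $\sigma$ by $b$; for $d=5$ this only renames a vertex. The star of $ab$ is then $\partial\sigma*ab*L$.

The faces that avoid the vertices of $\sigma$ form a complex $K$ with hub $ab$. Let $B$ be the $5$-ball of Proposition~\ref{prop:complete}, and let $L'=\lk_B(a'b')$. Replace $\partial\sigma*ab*L$ by $\partial\sigma*B$, and then $b'*\partial\sigma*\lk_B(b')$ by $\sigma*\lk_B(b')$. We obtain a triangulation of $M$. Triples that avoid $\sigma$ are faces by Proposition~\ref{prop:complete}, and triples that meet $\sigma$ lie in $\sigma a'*L'$. This proves (ii).

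For (iii), let $W\subseteq L'$ be the join of a Hamiltonian edge with a spanning path of its link, and cone $\sigma a'*(L'-W)$ by $a''$. The boundary of this ball contains all edges, and its interior faces have at least four vertices. So the result is $3$-neighborly. The link of $\sigma a''$ is $L'$ with $a'$ sewn along $W$. It again has a Hamiltonian edge, so the step can be repeated.
\end{pf}

The example $S^2\times S^2$ shows that the bound $d\geq5$ cannot be lowered to $4$. By Novik~\cite{Novik}, an $n$-vertex triangulation of a closed $5$-manifold has at most as many $i$-faces as the cyclic polytope $C_6(n)$. By the Dehn--Sommerville equations~\cite{Klee}, equality holds for all $i$ exactly if the triangulation is $3$-neighborly.

\begin{cor}
A closed connected PL $5$-manifold attains the Upper Bound Theorem if and only if it is simply connected. In that case it does so for all sufficiently large numbers of vertices.
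\end{cor}

\section{Face Vectors in Dimension Five}

Closed $5$-manifolds satisfy the same Dehn--Sommerville equations as simplicial $6$-polytopes. Their $f$-vectors are therefore determined by
\[
g_1=f_0-7,\qquad g_2=f_1-6f_0+21,\qquad g_3=f_2-5f_1+15f_0-35 .
\]
By the $g$-theorem \cite{BilleraLee}, \cite{Stanley}, the triples that come from polytopes are the non-negative integer triples with $g_2\leq\binom{g_1+1}{2}$ and
\begin{equation}\label{eq:mac}
g_3\leq\binom{j+1}{3}+\binom{h+1}{2},\quad\text{where }\ g_2=\binom{j}{2}+h,\ \ 0\leq h<j .
\end{equation}

\begin{thm}\label{thm:f}
For every closed simply connected PL $5$-manifold $M$ there is a number $\gamma(M)$ such that every $f$-vector of a simplicial $6$-polytope with $g_3\geq\gamma(M)$ is the $f$-vector of a combinatorial triangulation of $M$.
\end{thm}

\begin{pf}
Take a $3$-neighborly triangulation with a hub, as in Theorem~\ref{thm:main}. Label the vertices of the link of the hub by $1,\dots,n_0$ so that the Hamiltonian edge joins $1$ to $n_0$ and has link $(2,\dots,n_0-1)$. Repeat the last step of that proof, always sewing $n+1$ along $W_n=1n*(2,\dots,n-1)$. For every $n\geq n_0$ this gives a $3$-neighborly triangulation $M_n$ with $n+2$ vertices and a hub $ab$ whose link is
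\[
L_n=Q\ \cup\ W_n\ \cup\bigcup_{n_0\leq l<n}\ \bigcup_{1\leq i\leq l-2}T_{i,l}.
\]
Here $T_{i,l}$ is the tetrahedron with vertices $i,i+1,l,l+1$, and $Q=L_{n_0}-W_{n_0}$. The ball $Q$ has the same boundary and the same edges as the ball $Q_0$ formed by the $T_{i,l}$ with $l<n_0$.

Let $n\geq2n_0$, $4\leq t\leq n$, and $0\leq s\leq\binom{t-3}{2}$. We claim that $L_n$ contains a ball $Y$ with $t$ vertices and $s$ interior edges in which some vertex $v$ is joined to all others by boundary edges. We use balls of the kind considered in \cite{BilleraLee}, \cite{Kalai}. Start from the stacked ball $T_{1,3}\cup\dots\cup T_{1,t-1}$. Add the first $s$ tetrahedra $T_{i,l}$ with $i\geq2$, ordered by $l$ and then by $i$. Each is attached along two triangles and makes one edge interior, and we can take $v=1$. If $s\geq\binom{n_0-3}{2}$, this ball contains $Q_0$, which we exchange for $Q$. Otherwise its image under $x\mapsto n+1-x$ lies in $L_n$. This proves the claim.

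Since $Y$ has $3t-6+s$ edges, coning $ab*Y$ adds $(1,t-4,s)$ to $(g_1,g_2,g_3)$.

Now let a polytopal triple with large $g_3$ be given. Write $g_3=\binom{j+1}{3}+s$ with $0\leq s<\binom{j+1}{2}$. By \eqref{eq:mac}, the number $h=\min\{j,\,g_2-\binom j2\}$ is non-negative, and $s\leq\binom{h+1}{2}$. Start from $M_{j+4}$, whose triple is $(j-1,\binom j2,\binom{j+1}3)$. If $h>0$, cone $ab*Y$ by a vertex $c$, with $t=h+4$. In either case we reach the prescribed $g_3$. If $h<j$, we also reach the prescribed $g_2$.

If $h=j$, the link of the tetrahedron $\tau=abcv$ is a cycle through all other vertices. Coning the join of $\tau$ with a path of $k$ edges in this cycle adds $(1,k-1,0)$. If the path is spanning, the result is $2$-neighborly, and exchanging a vertex of $\tau$ for the new vertex gives another such tetrahedron. So we again reach the prescribed $g_2$.

In all cases we arrive with the least $g_1$ permitted by $g_2\leq\binom{g_1+1}{2}$. Subdivisions of facets, each adding $(1,0,0)$, complete the construction.
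\end{pf}

No other $f$-vectors occur in this range. Indeed, the Lefschetz theorem for manifolds \cite{Adiprasito}, \cite{APP}, together with \cite{NovikSwartz}, gives for a simply connected $5$-manifold an Artinian reduction $A$ of the face ring with $\dim A_i=1+g_1+\dots+g_i$ for $i\leq3$, and a linear form that acts injectively on $A_0$, $A_1$ and $A_2$. Macaulay's theorem then yields the conditions of the $g$-theorem. Thus, for $g_3\geq\gamma(M)$, the $f$-vectors of $M$ are exactly those of simplicial $6$-polytopes.

Our construction gives no useful bound on the number of vertices. It also stops at $3$-neighborliness, because we know no substitute for Lemma~\ref{lem:absorb} in which the balls have to contain all edges rather than all vertices. We nevertheless expect a positive answer to the general question. The case $k=1$ below is due to Walkup and Swartz, and the case $k=2$ is Theorem~\ref{thm:main}.

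\begin{conj}
Every closed $(k-1)$-connected PL manifold of dimension $d\geq2k+1$ has a $(k+1)$-neighborly triangulation.
\end{conj}

\end{document}
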